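\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\aA}{\mathcal A}
\newcommand{\aB}{\mathcal B}
\newcommand{\aM}{\mathcal M}
\newcommand{\aN}{\mathcal N}
\newcommand{\aP}{\mathcal P}
\newcommand{\aV}{\mathcal V}
\newcommand{\aD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\langle\zeta\rangle}
\DeclareMathOperator{\der}{der}
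\DeclareMathOperator{\gau}{gau}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Integrating Noncommutative Vector Fields\\ and the Atiyah Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an arbitrary Lie group act on a unital C$^*$-algebra. We prove that every $^*$-derivation of the smooth subalgebra generates a flow in two cases: if the algebra is simple and the action is outer, and if no one-parameter subgroup has a ground state. Outerness is not needed for reductive groups. In the second case, which includes all free actions of compact Lie groups, derivations are automatically of first order and their flows preserve smoothness. As an application we integrate the Atiyah sequence of a noncommutative principal bundle over any such base.

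\smallskip\noindent
\emph{Key words:} unbounded derivation; generator; ground state; Atiyah sequence; freeness

\noindent
\emph{2020 Mathematics Subject Classification:} 46L57; 46L55; 46L87
\end{abstract}

\section{Introduction}

On a compact manifold every vector field has a flow. This fact ties the Atiyah sequence of a principal bundle to the symmetries of the bundle, and it turns a connection into parallel transport. Schwieger and Wagner~\cite{SW22} constructed an Atiyah sequence of derivations for noncommutative principal bundles, together with a companion sequence of automorphism groups, and determined when a flow on the base lifts to the total space (see~\cite{BCER} for a precursor and~\cite{AW} for an algebraic version). In their results the flow on the base is part of the data. To pass from the first sequence to the second one has to know that the derivations in question have flows at all.

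This is an old problem. Let a Lie group $G$ act on a C$^*$-algebra $\aA$ with smooth subalgebra~$\aA^\infty$. \emph{Is every $^*$-derivation $\aA^\infty\to\aA^\infty$ a pregenerator, that is, is it closable with closure generating a one-parameter group of $^*$-automorphisms?} The question belongs to the program on noncommutative vector fields of the 1980s, for which we refer to Bratteli's monograph~\cite{Bra}. Generator and decomposition theorems were obtained for commutative algebras with $G=\R$ or $G$ compact~\cite{BDGR}, for flows on simple algebras~\cite{Kis84}, for ergodic actions of compact Abelian groups~\cite{BEJ}, for derivations commuting with an ergodic compact action~\cite{GJ}, and under freeness assumptions on the action~\cite{BK}. The difficulty is that a derivation of $\aA^\infty$ need not be an operator of first order, even if $\aA$ is simple (Remark~\ref{rem:sharp}). Moreover, a general Lie group offers neither spectral subspaces nor a useful fixed point algebra.

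We give a positive answer, with no restriction on the Lie group, for two classes of actions on unital C$^*$-algebras.
\begin{enumerate}\itemsep=0pt
\item[(A)] \emph{If $\aA$ is simple and no nonzero element of the Lie algebra acts by an inner derivation, then every $^*$-derivation of $\aA^\infty$ is a pregenerator} (Theorem~\ref{thm:simple}). \emph{For reductive groups, simplicity alone suffices} (Corollary~\ref{cor:reductive}).
\item[(B)] \emph{If no nontrivial one-parameter subgroup has a ground state, then every $^*$-derivation of $\aA^\infty$ is of first order and integrates to a flow preserving $\aA^\infty$. The derivation may depend on time} (Theorem~\ref{thm:free}).
\end{enumerate}
No separability, nuclearity, trace, or Diophantine condition is assumed. To our knowledge neither statement was available for general Lie groups. We do not settle the problem for all C$^*$-algebras, nor for non-reductive groups acting on simple algebras with inner directions.

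The proofs rest on a dichotomy. If there are no ground states, then the algebra contains isometries of every approximate frequency. They replace the isometries $s(\sigma)$ of a free action in~\cite{SW22}, and they force derivations to be of first order. If there is a ground state, then either $G$ can be replaced by a group of smaller dimension, or the direction of the ground state is central and every derivation commutes with it up to a bounded error.

\subsection*{Organization of the article}

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:order} we prove the first order estimate (Theorem~\ref{thm:order}), and in Section~\ref{sec:int} we use it to construct flows, which gives~(B). Section~\ref{sec:ground} contains the reduction of the group and the analysis of ground states. These are combined in Section~\ref{sec:simple} to prove~(A). In Section~\ref{sec:Atiyah} we return to the Atiyah sequence and to parallel transport (Theorem~\ref{thm:Atiyah}).

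\section{Preliminaries and notation}\label{sec:pre}

We write $a\lesssim b$ for $a\le Cb$ with a constant $C$ that does not depend on the elements, states, or scales involved.

\medskip\noindent{\bf About groups and actions.}
Smooth elements depend only on the identity component, so $G$ is always a connected Lie group. We fix a left Haar measure and an orthonormal basis $X_1,\dots,X_d$ of its Lie algebra $\fg$. A \emph{system} is a unital C$^*$-algebra $\aB$ with a continuous action $\alpha$ of $G$. We regard $X\in\fg$ as a derivation of $\aB^\infty$, write $X_I$ for the product along a word $I$, and put $\|x\|_m:=\max_{|I|\le m}\|X_Ix\|$ and $\alpha_f:=\int f(g)\alpha_g\,dg$. A parametrix for a power of the Laplacian provides, for each $n$, finitely many real $f_j\in C_c^n(G)$ and $D_j\in U(\fg)$ such that
\begin{equation}\label{eq:par}
x=\sum\nolimits_j\alpha_{f_j}(D_jx),\qquad x\in\aB^\infty .
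\end{equation}
Every smooth element is a finite sum of elements $\alpha_f(x)$ with $f\in C_c^\infty(G)$~\cite{DM}. A norm dense invariant subspace of $\aB^\infty$ is dense in the Fr\'echet space $\aB^\infty$.

A state $\psi$ is a \emph{ground state for $X\in\fg$} if $-i\psi(x^*X(x))\ge0$ for all $x\in\aB^\infty$. In its GNS representation the flow $\alpha_{\exp tX}$ is implemented by a unitary group with positive generator \cite[Proposition~5.3.19]{BR}.

\medskip\noindent{\bf About columns and norms.}
A \emph{column} is a finite family $y=(y_i)$ in $\aB^\infty$, with $y^*y:=\sum y_i^*y_i$ and $\|y\|^2:=\|y^*y\|$. It is an \emph{isometry} if $y^*y=1$. Linear maps act entrywise. The product $vy$ is the column of all products $v_iy_j$, and $v^*$ acts on such columns as a row in the first index.

Let $\chi:=f*\mu*f$, where $0\ne f\in C_c^\infty(G)$ is nonnegative and $\mu(g):=c\exp(-\lambda\operatorname{dist}(e,g))$ for a left invariant metric. We take $\lambda$ large and choose $c$ such that $\int\chi=1$. Then $\chi>0$, and all left and all right derivatives of $\chi$ are bounded by multiples of $\chi$. For columns $x,y$, a state $\omega$, and $N\ge1$ put
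\begin{gather*}
\langle x,y\rangle:=\alpha_\chi(x^*y),\qquad \|y\|_\omega^2:=\omega(\langle y,y\rangle),\\
\|y\|_{\omega,m,N}^2:=\sum_{|I|\le m}N^{-2|I|}\|X_Iy\|_\omega^2,\qquad |y|_{m,N}:=\sup_\omega\|y\|_{\omega,m,N}.
\end{gather*}
We omit $N$ if $N=1$ and write $|y|:=|y|_0$. For $\|\cdot\|_\omega$, the maps $\alpha_g$ are bounded locally uniformly in $g$, each $X\in\fg$ is skew-symmetric up to a bounded operator, and left multiplication by $v$ or $v^*$ has norm at most $\|v\|$. The Sobolev inequality on $G$ gives
\begin{equation}\label{eq:sob}
y^*y\lesssim\sum\nolimits_{|I|\le d}\langle X_Iy,X_Iy\rangle ,
\end{equation}
so the norms $|\cdot|_m$ define the topology of $\aB^\infty$. Covering $G$ by translates of a compact neighborhood $U$ of $e$ shows that $|y|^2$ is comparable to $\|\int_U\alpha_g(y^*y)\,dg\|$. Together with~\eqref{eq:par}, applied to $a$, and Minkowski's inequality, this yields $|ya|\lesssim|y|$ for $a$ in a bounded subset of $\aB^\infty$.

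If $\rho=\alpha_\chi(a)$ with $a\ge0$, then $\pm X_I\rho\lesssim\rho$. Put $r_s:=(\rho+s)^{-1}$ for $s>0$. Differentiating the resolvent we obtain
\begin{equation}\label{eq:res}
X_I(r_s)=r_s\rho^{1/2}\,T\,\rho^{1/2}r_s,\qquad T\in\aB^{**},\quad\|T\|\le C_I,\quad |I|\ge1,
\end{equation}
with $C_I$ independent of $a$ and $s$.

\medskip\noindent{\bf About wave packets.}
Let $\fk\subseteq\fg$ be a subalgebra. A \emph{window} is a smooth function with compact support in the open unit cube of $\fk$ centered at $0$. Windows may depend on parameters, but always stay in a bounded set of test functions. We scale the inner product so that $\exp$ is a diffeomorphism on a ball containing the closed cube. For $0<r\le1$ and $\zeta\in\fk^*$ put
\[
y_\zeta^F:=\int F(Z)e^{-ir\zeta(Z)}\alpha_{\exp rZ}(y)\,dZ,\qquad \nabla^\zeta_Y:=Y-i\zeta(Y).
\]
We fix a real window $\varphi$ with $\|\varphi\|_2=1$ and $\varphi(0)\neq0$, and write $y_\zeta:=y_\zeta^\varphi$. Sums and families indexed by $\zeta$ run over the lattice $\frac{2\pi}r\Z^{\dim\fk}$. The theory of Fourier series gives
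\begin{equation}\label{eq:pars}
\sum\nolimits_\zeta (y_\zeta^F)^*y_\zeta^F=\int|F(Z)|^2\alpha_{\exp rZ}(y^*y)\,dZ,\qquad \sum\nolimits_\zeta y_\zeta=\varphi(0)y .
\end{equation}
For $Y\in\fk$ we have $rY\alpha_{\exp rZ}=\partial_{Y+ra}\alpha_{\exp rZ}$ and $\partial_Y\alpha_{\exp rZ}=r\alpha_{\exp rZ}(Y+rb)$. Here $a$ and $b=\sum b_jX_j$ are $[\fk,\fk]$-valued functions of $Z$. They are bounded with all derivatives, uniformly in~$r$, and they vanish if $Y$ is central. Integration by parts yields, for every $\zeta\in\fk^*$,
\begin{align}
\nabla^\zeta_Y\big(y_\zeta^F\big)&=-r^{-1}y_\zeta^{\dv((Y+ra)F)}+ir\,y_\zeta^{\zeta(a)F},\label{eq:out}\\
i\zeta(Y)\,y_\zeta^F&=r^{-1}y_\zeta^{\partial_YF}+(Yy)_\zeta^F+r\sum\nolimits_j(X_jy)_\zeta^{b_jF}.\label{eq:in}
\end{align}
Taking $\fk=\fg$, $r=1/N$, and $\zeta=0$ gives mollifiers $J_Ny:=y_0^F$. For these we use an even real window with integral $1$ whose moments of orders $1,\dots,m$ vanish, with $m\ge2$ as large as needed. By~\eqref{eq:out} and Taylor's formula,
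\begin{equation}\label{eq:moll}
\|X_IJ_Ny\|_\omega\lesssim N^{|I|}\|y\|_\omega,\qquad \|X_I(y-J_Ny)\|_\omega\lesssim N^{-n}\|y\|_{\omega,|I|+n}\quad(0\le n\le m).
\end{equation}

\medskip\noindent{\bf About derivations.}
We write $\der(\aB^\infty)$ for the Lie algebra of all $^*$-derivations of $\aB^\infty$. Automatic continuity results are well known in this context (cf.~\cite{Bra}); we include the short argument.

\begin{Lemma}
Every $\delta\in\der(\aB^\infty)$ is continuous.
\end{Lemma}
\begin{proof}
The limits of $\delta(x_n)$ along null sequences $x_n$ form a $^*$-ideal $S$ of $\aB^\infty$, and we must show that $S=0$. Suppose that $S$ contains pairwise orthogonal self-adjoint elements $e_1,e_2,\dots$ of norm one. Choose $x_n$ with $\|x_n\|\le1$, $\|e_nx_n\|_n\le2^{-n}$, and $\|e_n^2\delta(x_n)\|\ge n+\|\delta(e_n)\|+\|\delta(e_n^2)\|$. For $x:=\sum e_nx_n$ we have $e_nx=e_n^2x_n$, and applying $\delta$ gives $\|\delta(x)\|\ge n$ for all $n$, which is absurd. By smooth functional calculus, a nonzero $S$ therefore contains a projection $p\ne0$ with $p\aB^\infty p=\mathbb Cp$. Then $x\mapsto\delta(pxp)$ is continuous, hence so is $x\mapsto p\delta(x)p$. Thus $pSp=0$, a contradiction.
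\end{proof}

We put $\delta^g:=\alpha_g\delta\alpha_g^{-1}$ and write $\delta_I$ for the iterated commutator of $\delta$ with the letters of $X_I$. A path $(\delta_t)$ in $\der(\aB^\infty)$ is \emph{regular} if on each compact interval the $\delta_t$ and the quotients $(\delta_t-\delta_s)/(t-s)$ form an equicontinuous set. We call $\delta$ \emph{conservative} if $\omega(\delta(a))=0$ whenever $a=a^*$ and $\omega$ is a state with $\omega(a)=\|a\|$. Conservative derivations form a real vector space, which contains all restrictions of generators. They satisfy $\|x+t\delta(x)\|\ge\|x\|$ for $t\in\R$. By the Lumer--Phillips theorem, a conservative $\delta$ is a pregenerator if both $1\pm\delta$ have dense range.

\section{A first order estimate}\label{sec:order}

The aim of this section is the following theorem. The subspace $\fh$ in it is needed only in Section~\ref{sec:simple}.

\begin{Theorem}\label{thm:order}
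Let $\aB$ be a system and let $\fh$ be a subspace of the center of $\fg$ whose elements act as commutators with $G$-invariant elements of $\aB$. Suppose that no $X\in\fg\setminus\fh$ has a ground state. Then for each equicontinuous set $\aD\subseteq\der(\aB^\infty)$ there is $C$ such that
\[
|\delta(y)|\le C|y|_1\qquad\text{for all }\delta\in\aD,\ y\in\aB^\infty .
\]
\end{Theorem}

The proof takes three lemmas. We may assume $d\ge1$. Throughout, $\fk=\fg$ is identified with its dual, $X_1,\dots,X_l$ span $\fh^\perp$, and constants are uniform in $\delta\in\aD$. The first lemma produces isometries of a prescribed frequency. Its starting point is the familiar link between ground states and the impossibility of extracting energy (cf.~\cite{PW}).

\begin{Lemma}\label{lem:iso}
For each unit vector $\xi\in\fh^\perp$ and $\eps>0$ there are $s>0$ and an isometry $v$ such that $\|\nabla^{s\xi}_{X_j}v\|\le\eps s$ for $1\le j\le d$.
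\end{Lemma}
\begin{proof}
Let $X\in\fh^\perp$ be a unit vector. The elements $\im(x^*Xx)$, where $x$ is a column, form a convex cone. If it contained no negative invertible element, the Hahn--Banach theorem would give a state $\psi$ that is nonnegative on it. Replacing $x\in\aB^\infty$ by $x+\lambda1$, $\lambda\in\mathbb C$, would give $\psi\circ X=0$, so $\psi$ would be a ground state. Hence $\im(x^*Xx)\le-1$ for some column $x$. For small $t$ the isometry $u:=(tx,(1-t^2x^*x)^{1/2})$ satisfies $-iu^*Xu\le-t^2+O(t^4)$. By compactness there are $c_0>0$ and finitely many isometries such that each unit vector $X\in\fh^\perp$ satisfies $-iu^*Xu\le-c_0$ for one of them.

For $\theta\in\fh^\perp$ let $u_\theta:=u^n$, where $u$ belongs to the direction of $\theta$ and $n:=\lfloor c_1|\theta|\rfloor$. For small $c_1>0$ the Leibniz rule gives
\begin{equation}\label{eq:steer}
\sum_{j\le l}(X_ju_\theta+i\theta_ju_\theta)^*(X_ju_\theta+i\theta_ju_\theta)\le Cn^2+|\theta|^2-2c_0n|\theta|\le\big((1-c)|\theta|+C\big)^2
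\end{equation}
with a constant $0<c<1$.

Let $s$ be large and $r:=s^{-1/2}$. For an isometry $v$ let $q(v)$ be the norm of the column $(\nabla^{s\xi}_{X_j}v)_{j\le l}$. The derivatives of $v$ along $\fh$ are bounded by a constant, so $\|v\|_1\lesssim q(v)+s$. Let $\theta(\zeta)$ be the component of $\zeta-s\xi$ in $\fh^\perp$. By~\eqref{eq:pars}, $v':=(u_{\theta(\zeta)}v_\zeta)_\zeta$ is an isometry with countably many entries, and for $j\le l$
\[
\nabla^{s\xi}_{X_j}(u_\theta v_\zeta)=(X_ju_\theta+i\theta_ju_\theta)v_\zeta+u_\theta\nabla^\zeta_{X_j}v_\zeta .
\]
By~\eqref{eq:pars} and~\eqref{eq:in} we have $\|(|\theta(\zeta)|v_\zeta)_\zeta\|\le q(v)+C(r^{-1}+r\|v\|_1)$ and $\|(|\zeta|v^F_\zeta)_\zeta\|\lesssim r^{-1}+\|v\|_1$. With~\eqref{eq:out} and~\eqref{eq:steer} this gives
\[
q(v')\le\big(1-c+Cs^{-1/2}\big)q(v)+Cs^{1/2}.
\]
The blocks $u_{\theta(\zeta)}v_\zeta$ decay rapidly in every norm $\|\cdot\|_m$. We may thus replace $v'$ by $w(w^*w)^{-1/2}$ for a finite truncation $w$, changing $q(v')$ by at most $1$. Starting from $v=1$, finitely many such steps lead to $q(v)\lesssim s^{1/2}$. This proves the lemma for large $s$.
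\end{proof}

We shall have to apply $\delta$ to very long columns, although $\delta$ is not known to be completely bounded. The next lemma is a smooth variant of Haagerup's polar decomposition argument~\cite{Haa83}. It uses his little Grothendieck inequality~\cite{Haa85}: a bounded map $T$ from a C$^*$-algebra to a Hilbert space satisfies $\|Tx\|^2\le\|T\|^2(\omega_1(x^*x)+\omega_2(xx^*))$ for suitable states $\omega_1,\omega_2$.

\begin{Lemma}\label{lem:onesided}
Let $k:=2d$. There is $p$ such that for each $\delta\in\aD$ and each state $\omega$ there is a state $\omega'$ with
\[
\|\delta y\|_{\omega,k}\lesssim\ell\big(\|y\|_{\omega',p}+e^{-\ell^2}|y|_p\big)\qquad\text{for all }y\in\aB^\infty,\ \ell\ge1 .
\]
Moreover, $\omega\lesssim\omega'$, and $\fh$ acts boundedly for $\|\cdot\|_{\omega'}$.
\end{Lemma}
\begin{proof}
Each $X_I\delta$ is a sum of terms $\delta_JX_K$, and finitely many states may be averaged. So it suffices to estimate $\|\delta y\|_\omega$. Let $\|\delta x\|\lesssim\|x\|_m$, put $p:=m+d$, and assume $|y|_p=1$. Set
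\[
\rho:=\sum_{|I|\le p}\langle X_Iy,X_Iy\rangle,\qquad u_s:=s^{1/2}yr_s,\qquad a_s:=s^{1/2}\rho r_s,\qquad\eps:=e^{-2\ell^2}.
\]
Then
\[
y=\int_\eps^1u_sa_s\,\frac{ds}s+u_1a_1+\eps^{1/2}u_\eps .
\]
By~\eqref{eq:sob} and~\eqref{eq:res} we have $\|u_s\|_m\lesssim1$ and $(X_Ia_s)^2\lesssim\rho$ for each $I$. Furthermore, $\int_\eps^1u_su_s^*\,ds/s\le yr_\eps y^*\lesssim1$ and $\int_\eps^1a_s^2\,ds/s\le\rho$. The Grothendieck inequality, applied to the bounded maps $\delta\alpha_{f_j}$ from~\eqref{eq:par}, gives a state $\omega_1$, independent of $y$, with $\|\delta a_s\|_\omega^2\lesssim\omega_1(\rho)$. The Leibniz rule and the Cauchy--Schwarz inequality now yield
\[
\|\delta y\|_\omega\lesssim\ell\,\omega(\alpha_\chi(\rho))^{1/2}+\ell\,\omega_1(\rho)^{1/2}+\eps^{1/2}.
\]
This is the claim for the average $\omega''$ of $\omega$, $\omega\circ\alpha_\chi$, and $\omega_1$. Finally, let invariant elements $b_j$ implement a basis of $\fh$, and let $\Psi$ be a positive multiple of $x\mapsto\sum b_j^*xb_j$ of norm at most $1/2$. The normalization $\omega'$ of $\sum_{n\ge0}\omega''\circ\Psi^n$ has all the required properties.
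\end{proof}

\begin{Lemma}\label{lem:bern}
With $k,p,\omega,\omega'$ as above and $m:=k+p+2$ we have
\[
\|\delta y\|_{\omega,k,N}\lesssim N\big(\|y\|_{\omega',m,N}+e^{-N}|y|_{m,N}\big)\qquad\text{for all }y\in\aB^\infty,\ N\ge1 .
\]
\end{Lemma}
\begin{proof}
Put $[y]:=\|y\|_{\omega',m,N}+e^{-\ell^2}|y|_{m,N}$, and let $Q(N,\ell)$ be the least constant with $\|\delta y\|_{\omega,k,N}\le Q(N,\ell)[y]$ for all $y\in\aB^\infty$. By Lemma~\ref{lem:onesided}, $Q(N,\ell)\lesssim\ell N^p$. We claim that for $L\ge1$, $0<\theta<1$, and $N\ge N_0(L,\theta)$,
\begin{equation}\label{eq:rec}
Q(N,\ell)\le C_{L,\theta}N+\ell+C_L\,Q\big(\theta N,\ell+C_\theta N^{3/4}\big)+CL^{k-m}Q(LN,\ell).
\end{equation}
Here and below, constants depend on $L$ and $\theta$ only as indicated. The idea is to cut $y$ into packets and to move each packet to frequency zero by an isometry.

\emph{Decomposition.} Let $z:=J_{LN}y$. By~\eqref{eq:moll}, $y-z$ accounts for the last term of~\eqref{eq:rec}. Put $M:=\theta N$, $r:=1/M$, and $\wt:=1+|\zeta|/N+|\zeta_\fh|/M$, where $\zeta_\fh$ is the component in $\fh$. Iterating~\eqref{eq:in} and using~\eqref{eq:pars} and~\eqref{eq:moll}, we get $\|(\wt^Kz_\zeta^F)_\zeta\|_{\omega'}\le C_{L,K}\|y\|_{\omega'}$ for every $K$. The same holds for $|\cdot|$, as do the next two estimates. By~\eqref{eq:out}, the part of $z=\varphi(0)^{-1}\sum z_\zeta$ with $|\zeta|>N^{3/2}$ therefore has $\|\cdot\|_{\omega',p}$-norm at most $C_{L,\theta}N^{-1}\|y\|_{\omega'}$. By Lemma~\ref{lem:onesided} it accounts for the term $\ell$. From now on let $|\zeta|\le N^{3/2}$, so that $r^2|\zeta|\le1$. Then~\eqref{eq:out} gives
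\begin{equation}\label{eq:ana}
\big\|\big(\wt^KM^{-|I|}\nabla^\zeta_Iz_\zeta\big)_\zeta\big\|_{\omega'}\le C_{L,K,I}\|y\|_{\omega'} .
\end{equation}

\emph{Almost orthogonality.} For any elements $x(\zeta)\in\aB^\infty$ we have
\begin{equation}\label{eq:syn}
\Big\|\sum_\zeta x(\zeta)\Big\|_{\omega,k,N}\lesssim\sum_{|I|\le k}\big\|\big(\wt^{3d}M^{-|I|}\nabla^\zeta_Ix(\zeta)\big)_\zeta\big\|_\omega .
\end{equation}
Indeed, consider the Hilbert space valued function $h_\zeta(Z):=\varphi(Z)e^{-ir\zeta(Z)}\alpha_{\exp rZ}(x(\zeta))$. Since $r^2|\zeta|\le1$, its Sobolev norm of order $d$ is at most $C\sum_{|I|\le d}M^{-|I|}\|\nabla^\zeta_Ix(\zeta)\|_\omega$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_\zeta x(\zeta)\Big\|_\omega^2\lesssim\Big\|\sum_\zeta e^{ir\zeta}h_\zeta\Big\|_{L^2}^2\lesssim\sum_\zeta\|h_\zeta\|_{H^d}^2 .
\]
For $|I|\le k$ expand $N^{-|I|}X_Ix(\zeta)$ into terms $O(\wt^k)\theta^{|J|}M^{-|J|}\nabla^\zeta_Jx(\zeta)$. To those with $|J|\le d$ apply the last inequality. To the others apply the Cauchy--Schwarz inequality with $\sum_\zeta\theta^{2d}\wt^{-2d}\lesssim1$. This proves~\eqref{eq:syn}.

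\emph{Shifting the frequency.} Apply Lemma~\ref{lem:iso} with $\eps=\theta$ to a finite $\theta$-net in the unit sphere of $\fh^\perp$. Given $\zeta$, pick the data $(\xi,s,v)$ with $\xi$ closest to the direction of $\zeta_\fh-\zeta$. Put $n:=\lfloor|\zeta-\zeta_\fh|/s\rfloor$ and $V_\zeta:=v^n$, with $V_\zeta:=1$ if $\zeta\in\fh$. Then $|ns\xi+\zeta|\lesssim M\wt$. In the Leibniz expansion of $\nabla_I^{ns\xi}(v^n)$, the terms in which no factor is differentiated twice contribute at most $(\theta|\zeta|)^{|I|}$. The others contribute at most $C_\theta(1+|\zeta|)^{|I|-1}$. Hence, for $|I|\le m$ and $N\ge N_0$,
\begin{equation}\label{eq:V}
\|\nabla_I^{-\zeta}V_\zeta\|\lesssim(M\wt)^{|I|},\qquad\|\nabla_I^{-\zeta}\delta(V_\zeta)\|\le C_\theta(N\wt)^{|I|+1}.
\end{equation}
Now insert
\[
\delta(z_\zeta)=V_\zeta^*\delta(V_\zeta z_\zeta)-V_\zeta^*\delta(V_\zeta)z_\zeta
\]
into~\eqref{eq:syn}. By~\eqref{eq:ana} and~\eqref{eq:V}, the second summand contributes at most $C_{L,\theta}N\|y\|_{\omega'}$. The first contributes at most $C\|\delta w\|_{\omega,k,M}$, where $w:=(\wt^{5d}V_\zeta z_\zeta)_\zeta$. Again by~\eqref{eq:ana} and~\eqref{eq:V}, we have $\|w\|_{\omega',m,M}\le C_L\|y\|_{\omega'}$ and $|w|_{m,M}\le C_L|y|$. The number $\nu$ of entries of $w$ satisfies $(\log\nu)^{1/2}\le C_\theta N^{3/4}$. With $\ell':=\ell+C_\theta N^{3/4}$, the definition of $Q$, applied to each entry, gives
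\[
\|\delta w\|_{\omega,k,M}\le Q(M,\ell')\big(\|w\|_{\omega',m,M}+\nu^{1/2}e^{-\ell'^2}|w|_{m,M}\big)\le C_LQ(M,\ell')[y].
\]
This proves~\eqref{eq:rec}.

\emph{Solving the recursion.} For $\eps>0$ let $\Phi(N,\ell):=(N+N^{1/8}\ell)(1+\eps N^p)$. Then $\Gamma:=\sup Q/\Phi$ is finite. We have $\Phi(LN,\ell)\le L^{p+1}\Phi(N,\ell)$ and, after enlarging $N_0$, also $\Phi(\theta N,\ell')\le2\theta^{1/8}\Phi(N,\ell)$. Using the a priori bound for $N\le N_0$ we obtain
\[
\Gamma\le C_{L,\theta}+\big(2C_L\theta^{1/8}+CL^{-1}\big)\Gamma .
\]
Choose first $L$ large and then $\theta$ small. Then $\Gamma$ is bounded independently of $\eps$. It remains to let $\eps\to0$ and to take $\ell=N^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
This is a Littlewood--Paley argument. Let $N$ run through $1,2,4,\dots$, and write $y[F]:=y_0^F$ with $r=1/N$. Call $F$ \emph{of type $1$} if it is a sum of first derivatives of windows. Call it \emph{of type $2$} if it is a sum of first derivatives of windows of type $1$, plus $N^{-1}$ times a window of type $1$. By~\eqref{eq:out}, $N^{-1}X_j(y[F])=y[F']$ with $F'$ of the same type as $F$.

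Let $F$ be of type $1$. By~\eqref{eq:in}, the operator $T_N\colon y\mapsto y[F]$ has the form $N^{-1}\sum S_jX_j$ with $S_j$ uniformly bounded for every state. We also have $\|T_MX_j\|\lesssim M$, and $X_j+X_j^*$ is bounded. Hence $\|T_NT_M^*\|\lesssim M/N$ for $M\le N$, and Schur's test gives $\sum_N\|y[F]\|_{\omega'}^2\lesssim\|y\|_{\omega'}^2$. Using~\eqref{eq:in} once more, we find for every $m$
\begin{equation}\label{eq:LP}
|y[F]|_{m,N}\lesssim N^{-1}|y|_1\quad\text{(type 1)},\qquad\sum\nolimits_NN^2\|y[F]\|_{\omega',m,N}^2\lesssim|y|_1^2\quad\text{(type 2)}.
\end{equation}

The moments of order at most $2$ of the window of $J_{2N}-J_N$ vanish, so this window is a sum of third derivatives. By~\eqref{eq:out},
\[
(J_{2N}-J_N)y=N^{-1}\sum\nolimits_jX_j(y[F_j])+N^{-1}y[F_0]
\]
with $F_0$ of type $1$ and $F_1,\dots,F_d$ of type $2$. Apply $\delta$ and sum over $N$. By~\eqref{eq:LP} and Lemma~\ref{lem:bern}, applied to $\delta$ and to $[\delta,X_j]$, the terms $\delta(J_1y)$, $N^{-1}\delta(y[F_0])$, and $N^{-1}[\delta,X_j](y[F_j])$ have $|\cdot|$-norms with sum at most $C|y|_1$. There remain the terms $u_N:=N^{-1}\sum_jX_j\delta(y[F_j])$. Put $c_N:=\sum_j\|\delta(y[F_j])\|_{\omega,2,N}$. Then $\sum c_N^2\lesssim|y|_1^2$ by Lemma~\ref{lem:bern} and~\eqref{eq:LP}. Moving $X_j$ across the inner product gives $|\omega(\langle u_M,u_N\rangle)|\lesssim(M/N)c_Mc_N$ for $M\le N$. Thus $\|\sum u_N\|_\omega\lesssim|y|_1$ for every state $\omega$.
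\end{proof}

\section{Integrating derivations of first order}\label{sec:int}

Let $\aB$ be a system and $\fh$ a subspace of the center of $\fg$. We write $\aV_R=\aV_R(\aB)$ for the space of smooth elements whose Arveson spectrum under the vector group $\fh$ lies in the closed ball of radius~$R$. These spaces are $G$-invariant, and their union $\aV$ is a dense $^*$-subalgebra of $\aB^\infty$. We now apply Friedrichs' energy method for symmetric hyperbolic equations.

\begin{Lemma}\label{lem:flow}
Let $(\delta_t)$ be a regular path of derivations commuting with $\exp\fh$. Suppose that for all $I$ and $R$ we have $|(\delta_t)_Iy|\lesssim|y|_1$ on $\aV_R$, locally uniformly in $t$. Then for $x\in\aV_R$ the problem $\dot y=\delta_ty$, $y(s)=x$, has a unique solution of class $C^1$ in $\aV_R$. The maps $\gamma_{t,s}\colon x\mapsto y(t)$ extend to $^*$-automorphisms of $\aB$.
\end{Lemma}
\begin{proof}
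We write $\delta$ for $\delta_t$ and let constants depend on $R$. The hypothesis gives $|\delta_Iy|_m\lesssim|y|_{m+1}$ on $\aV_R$, and so $\|\delta_Iy\|\lesssim\|y\|_{d+1}$ by~\eqref{eq:sob}. We first show that
\begin{equation}\label{eq:div}
\|\alpha_\chi(\delta a)\|\lesssim\|\alpha_\chi(a)\|\qquad\text{for positive }a\in\aV_R .
\end{equation}
Since $\chi=f*\mu*f$, it suffices to estimate
\[
\alpha_f(\delta a)=\sum\nolimits_j\int f(g)\,\delta^g\alpha_{f_j}\big(D_j\alpha_g(a)\big)\,dg,
\]
where we use~\eqref{eq:par} with $n=d+1$. Integration by parts in $g$ removes the $D_j$. It leaves integrals of $(\delta_I)^g\alpha_{f_j}\alpha_g(a)$ against test functions, and $\|\alpha_{f_j}\alpha_g(a)\|_{d+1}\lesssim\|\alpha_\chi(a)\|$ because $a\ge0$.

Let $J:=J_N$. The operator $J\delta J$ is norm bounded and smoothing, so $\dot y=J\delta Jy$, $y(s)=x$, has a solution $y_N$ in $\aV_R$. Put $R_I:=[X_I,J]$. From $X\alpha_g=\alpha_g\Ad(g^{-1})X$ and the evenness of the window we get
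\[
N|R_Iy|+|R_Iy|_1\lesssim|y|_{|I|},\qquad\|\langle Jy,z\rangle-\langle y,Jz\rangle\|\lesssim N^{-1}|y|\,|z| .
\]
For $|I|\le m$ the element $z:=X_Iy_N$ satisfies
\[
\dot z=J\delta Jz+\big(R_I\delta J+J[X_I,\delta]J+J\delta R_I\big)y_N ,
\]
and the last summand has $|\cdot|$-norm at most $C|y_N|_m$. Hence $\frac d{dt}\langle z,z\rangle=\alpha_\chi\big(\delta((Jz)^*Jz)\big)+O(|y_N|_m^2)$. By~\eqref{eq:div} and Gronwall's inequality, $y_N$ is bounded in $\aB^\infty$, uniformly in $N$ and locally uniformly in $t$. Therefore $\dot y_N-\delta y_N=O(1/N)$ in $\aB^\infty$. The same energy estimate without $J$ shows that $y_N$ converges to a solution and that solutions are unique.

By uniqueness, $\gamma:=\gamma_{t,s}$ is a $^*$-automorphism of $\aV$. Let $S$ be the average over $\fh$ against a probability density whose Fourier transform is supported in the unit ball, and put $E:=\alpha_\chi S$. For a solution $y$ we have $\frac d{dt}E(y^*y)=\alpha_\chi(\delta S(y^*y))$ with $S(y^*y)\in\aV_1$. So~\eqref{eq:div} gives $\|E(\gamma(a)^{2n})\|\le C\|E(a^{2n})\|$ for $a=a^*\in\aV$, with $C$ independent of $n$. As $E$ is positive and faithful,
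\begin{equation}\label{eq:radius}
\|a\|=\lim_n\|E(a^{2n})\|^{1/2n}.
\end{equation}
It follows that $\gamma$ and its inverse are contractive.
\end{proof}

\begin{Definition}
We call a system \emph{locally free} if no nonzero $X\in\fg$ has a ground state.
\end{Definition}

For $G=\R$, Kishimoto~\cite{Kis82} related this condition to the simplicity of crossed products. Taking $\fh=0$ in Theorem~\ref{thm:order} and Lemma~\ref{lem:flow}, and recalling that a dense invariant subspace of the domain of a generator is a core, we have established:

\begin{Theorem}\label{thm:free}
Let $\aA$ be a locally free system. Then every $\delta\in\der(\aA^\infty)$ satisfies $|\delta y|\lesssim|y|_1$ and is a pregenerator whose flow preserves $\aA^\infty$. More generally, every regular path $(\delta_t)$ integrates to $^*$-automorphisms $\gamma_{t,s}$ that preserve $\aA^\infty$ and satisfy $\frac d{dt}\gamma_{t,s}(x)=\delta_t\gamma_{t,s}(x)$ in $\aA^\infty$.
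\end{Theorem}

\begin{Example}\label{ex:free}\quad
\begin{enumerate}\itemsep=0pt
\item On a commutative algebra, the ground states for $X$ are the probability measures on the fixed point set of its flow. So the definition agrees with the classical one.
\item Every free action of a compact Lie group is locally free. Indeed, each irreducible representation $\sigma$ admits an isometric matrix $s(\sigma)$ with $\alpha_g(s(\sigma))=s(\sigma)\sigma_g$ \cite[Section~2]{SW22}. Given $X\ne0$, a suitable column $v$ of a suitable $s(\sigma)$ satisfies $Xv=-i\lambda v$ with $\lambda>0$. This covers all quantum tori and the gauge actions on Cuntz algebras.
\item A system that contains a locally free system unitally is locally free. In particular, any system becomes locally free when tensored with a locally free one.
\end{enumerate}
\end{Example}

\section{Extensions and ground states}\label{sec:ground}

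To study ground states we pass to larger algebras, and the derivations have to come along.

\begin{Definition}
An \emph{extension} of a system $\aA$ is a system $\aB$ with an equivariant unital $^*$-homomorphism $\iota\colon\aA\to\aB$ and a linear map $\der(\aA^\infty)\to\der(\aB^\infty)$, $\delta\mapsto\tilde\delta$, that preserves equicontinuity and satisfies $\tilde\delta\iota=\iota\delta$. We call $\aA$ \emph{immobile} if $G$ acts trivially on the center of every extension.
\end{Definition}

Extensions of extensions are extensions, and $\iota$ is isometric if $\aA$ is simple. We indicate by a subscript $c$ the subalgebra of elements with norm continuous orbits. For a free ultrafilter $\fu$ on $\mathbb N$, let $\aB_\fu$ be the quotient of $\ell^\infty(\aB)_c$ by the sequences that tend to zero along $\fu$.

\begin{Lemma}\label{lem:ext}
The following are extensions of a system $\aB$: the algebras $\ell^\infty(\aB)_c$ and $\aB_\fu$, and $\aM_c$ for the weak closure $\aM$ of $\aB$ in any covariant representation $\pi$.
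\end{Lemma}
\begin{proof}
The smooth elements of $\ell^\infty(\aB)_c$ are the bounded sequences in $\aB^\infty$, on which $\delta$ acts entrywise. By~\cite{DM} they map onto $\aB_\fu^\infty$, and those in the kernel tend to zero in $\aB^\infty$. With the open mapping theorem this settles the first two cases.

Let $\|\delta x\|\lesssim\|x\|_m$, extend $\delta$ to elements of class $C^m$, and let $f\in C_c^m(G)$ be real. We claim that $\pi\delta\alpha_f$ factors through a normal map on $\aM$. By Kaplansky's theorem it suffices to show that $\pi(\delta\alpha_f(x_i))\to0$ weakly for bounded nets $x_i\ge0$ with $\pi(x_i)\to0$ strongly. Write $f=(f+C\chi)-C\chi$ with $C$ large, and let $a_i$ be the average of $x_i$ against one of these two kernels. Then $\pi(a_i)\to0$ strongly. Formula~\eqref{eq:res} holds for $a_i$ up to order $m$, so $c_i:=a_i(a_i+s)^{-1}$ satisfies $\|c_i\|_m\lesssim1$ uniformly in $s$. From
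\[
\delta(a_i)=\delta(a_i)c_i+a_i\delta(c_i)+s\delta(c_i)
\]
we see that the weak limit points of $\pi(\delta a_i)$ have norm $O(s)$ for all $s>0$. This proves the claim.

By~\eqref{eq:par} and Kaplansky's theorem, for each $n$ every $x\in\aM_c^\infty$ is the $^*$-strong limit of $\pi(x_i)$ for a $\|\cdot\|_n$-bounded net in $\aB^\infty$. For large $n$, the claim and~\eqref{eq:par} show that $\pi(\delta x_i)$ has a weak limit $\tilde\delta(x)$ that does not depend on the net. They also bound $\tilde\delta(x)$ by a fixed norm $\|x\|_{m'}$. The Leibniz rule and the relations $X\tilde\delta=\tilde\delta X+[X,\delta]^\sim$ pass to the limit, and the lemma follows.
\end{proof}

If $\aA$ is not immobile, then in a suitable moving frame the derivations only see a smaller group. We write $\aA_L^\infty$ and $\|\cdot\|_{L,m}$ for the smooth elements and norms with respect to a subgroup~$L$.

\begin{Lemma}\label{lem:move}
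Let $\aA$ be simple and not immobile. Then there is a closed subgroup $L$ with $\dim L<\dim G$ and the following property. For each regular path $(\delta_t)$ and each $t_0$ there is a $C^1$-curve $g(t)$ in $G$, defined near $t_0$ and with $g(t_0)=e$, such that
\[
\delta'_t:=\delta_t^{g(t)}-\dot g(t)g(t)^{-1}
\]
extends to a regular path in $\der(\aA_L^\infty)$.
\end{Lemma}
\begin{proof}
Choose an extension $\aB$ and a character $z$ of its center $\mathcal Z$ that is not fixed by $G$. Let $L$ be the stabilizer of $z$. Its Lie algebra consists of all $Y$ with $z\circ Y=0$ on $\mathcal Z^\infty$. So there are self-adjoint $f_1,\dots,f_n\in\mathcal Z^\infty$ and $Y_1,\dots,Y_n\in\fg$, with $n=\operatorname{codim}L$, such that $z(f_j)=0$ and $z(Y_if_j)=\delta_{ij}$. The functions $g\mapsto z(\alpha_gf_j)$ are coordinates on $L\backslash G$ near the base point. Let $p\colon\aB\to\aB_z$ be the $L$-equivariant quotient by the ideal generated by $\ker z$. We claim that if $\partial\in\der(\aB^\infty)$ satisfies $z(\partial f_j)=0$ for all $j$, then for each $k$ there is $m$ with
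\begin{equation}\label{eq:fibre}
\|p(\partial x)\|_{L,k}\lesssim\|p(x)\|_{L,m},\qquad x\in\aB^\infty,
\end{equation}
uniformly for $\partial$ in equicontinuous sets.

Represent $\aB_z$ faithfully on a Hilbert space $H$, and represent $\aB$ on $L^2(G,H)$ by $\pi(x)(g):=p(\alpha_gx)$. This representation is covariant for right translations. Its weak closure $\aM$ contains $\pi(\mathcal Z)''=L^\infty(L\backslash G)$. By a partition of unity, $\aM$ therefore contains every continuous $F\colon G\to\aB_z$ that has compact support modulo $L$ and satisfies $F(hg)=\alpha_h(F(g))$ for $h\in L$. The elements of $\aM_c$ are norm continuous functions and can be evaluated at $e$. Using a local section, choose a smooth $F$ of this kind with $F(e)=p(x)$ and $\|F\|_m\lesssim\|p(x)\|_{L,m}$. Let $c$ be a cutoff function on the coordinate patch that equals $1$ at the base point. Hadamard's lemma gives $c(\pi(x)-F)=\sum\pi(f_j)F_j$ with $F_j\in\aM_c^\infty$. Applying $\tilde\partial$ and evaluating at $e$ we find $p(\partial x)=(\tilde\partial F)(e)$. This is~\eqref{eq:fibre} for $k=0$. In particular $\partial$ preserves $\ker p\cap\aB^\infty$. Hence $[Y,\partial]$ satisfies the same hypothesis as $\partial$ for $Y$ in the Lie algebra of $L$, and~\eqref{eq:fibre} follows by induction on $k$.

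Now solve $\dot gg^{-1}=\sum_jz\big(\tilde\delta_t^{\,g}f_j\big)Y_j$ with $g(t_0)=e$; the right-hand side is locally Lipschitz in $(t,g)$. Then~\eqref{eq:fibre} applies to $\tilde\delta_t^{g(t)}-\dot gg^{-1}$ and to its difference quotients. Since $p\iota$ is isometric and $\aA^\infty$ is dense in $\aA_L^\infty$, we are done.
\end{proof}

In the immobile case, ground states exist only in very special directions. The idea is to excite the ground state and to return along a rotated copy of the excitation. Such a cycle must not lower the energy.

\begin{Lemma}\label{lem:central}
Let $\aA$ be simple and immobile, let $\aB$ be an extension, and let $q\in\aB$ be an invariant projection. If $q\aB q$ has a ground state $\psi$ for $X$, then $\Ad(g)X-X$ acts on $\aA$ as a bounded derivation for every $g\in G$.
\end{Lemma}
\begin{proof}
Let $\fk$ be the span of $\Ad(G)X$ and $\fn:=[\fg,\fk]$. Both are ideals, $\fn$ is spanned by the elements $\Ad(g)X-X$, and $\fk=\R X+\fn$. For $\eta\in\fk^*$ put $g\eta:=\eta\circ\Ad(g^{-1})$, and note that $\eta-g\eta$ depends only on the restriction $\eta_\fn$. Suppose that $\fn$ does not act boundedly on $\aA$.

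Extend $\psi$ to $\aB$ as $\psi(q\cdot q)$, and let $\aM$ be the weak closure of $\aB$ in $\int^\oplus\pi_\psi\circ\alpha_g\,dg$. We put $\aM$ in standard form, with conjugation $J$ and canonical implementation $U$ of $\alpha$, and write $P_Y:=dU(Y)$. Choose probability densities $f_n$ whose supports shrink to $e$. Let $\Omega_n$ be the vector in the natural cone that represents $\psi\circ\alpha_{f_n}$. Choose $U$-smooth unit vectors $\Omega_n'$ in the range of $qJqJ$ with $\|\Omega_n-\Omega_n'\|\to0$. We often suppress the index $n$, and we pass to subsequences freely.

Let $\sigma=\sigma_n\to\infty$. We consider sequences of columns $x$ in which each entry $x_i$ carries a \emph{label} $\eta_i\in\fk^*$, with $\max_i|(\eta_i)_\fn|=O(\sigma)$. We put $\nabla_Yx:=(\nabla_Y^{\eta_i}x_i)_i$. Such a sequence with entries in $\aB^\infty q$ is a \emph{wave} if for all $Y\in\fk$
\[
\|x\Omega\|=1,\qquad\|x(\Omega-\Omega')\|\to0,\qquad\|(\nabla_Yx)\Omega\|+\|(\nabla_Yx)\Omega'\|+\|xP_Y\Omega'\|=o(\sigma).
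\]
Suppose that $w$ is bounded, $\|\nabla_Yw\|=o(\sigma)$, and $\|wx\Omega\|$ is bounded away from zero. Then $wx$ is a wave after normalization, the labels being added.

\emph{Step 1: For suitable $\sigma$ there is a wave whose entries have a common label $\eta$ with $|\eta_\fn|=\sigma$.}
Fix $n$, put $r:=1/n$, and let $R>0$. We claim that some column $v$ over $\aA^\infty$ with $\|v\|\le1$ satisfies
\begin{equation}\label{eq:mass}
\sum\nolimits_{|\zeta_\fn|>R}\|v_\zeta\Omega\|^2\ge1/100 .
\end{equation}
Otherwise every function $Z\mapsto\varphi(Z)\alpha_{\exp rZ}(v)\Omega$ is within $1/10$ in $L^2$ of one whose derivatives along unit vectors of $\fn$ have norm at most $R$. In exponential coordinates, right translation by $\exp tY$, $Y\in\fn$, is a flow tangent to the cosets of $\fn$. So for all $h=\exp Y$ with $Y\in\fn$ small, and all such $v$,
\[
\int\varphi(Z)^2\|\alpha_{\exp rZ}(\alpha_hv-v)\Omega\|^2\,dZ\le(1/4)^2 .
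\]
For a contraction $a\in\aA^\infty$ we have $(\alpha_ha-a)v=(\alpha_h(av)-av)-\alpha_h(a)(\alpha_hv-v)$. As $\aA$ is simple and unital, for each $c\ge0$ in $\aA$ and $\eps>0$ there is an isometry $v$ with $\sum v_i^*cv_i\ge\|c\|-\eps$. Taking $c=(\alpha_ha-a)^*(\alpha_ha-a)$ gives $\|\alpha_h-\mathrm{id}\|\le1/2$ on $\aA$. This makes $\fn$ bounded, contrary to our assumption, and proves~\eqref{eq:mass}.

Let $E_\zeta$ be the sum of the numbers $\|v_\zeta^F\Xi\|^2$, where $F$ runs through $\varphi$ and the windows produced from $\varphi$ by~\eqref{eq:out} in a basis, and $\Xi$ runs through the normalizations of $\Omega$, $\Omega'$, $\Omega-\Omega'$, and $P_Y\Omega'$ for basis vectors $Y$. By~\eqref{eq:pars}, $\sum E_\zeta$ is bounded independently of $n$ and $R$. Hence some $\zeta$ with $\sigma:=|\zeta_\fn|>R$ satisfies $0<E_\zeta\lesssim\|v_\zeta\Omega\|^2$. Put $x:=v_\zeta q/\|v_\zeta\Omega\|$. Since $[\fk,\fk]\subseteq\fn$, formula~\eqref{eq:out} gives $\|(\nabla^\zeta_Yx)\Xi\|\lesssim n+\sigma/n$. For $R:=n^2(1+\max_Y\|P_Y\Omega'\|)$ we obtain a wave.

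\emph{Step 2: Let $x$ be a wave with labels $\eta_i$, and let $O$ be a neighborhood of $g\in G$. Then there is a wave with entries in $q\aB q$ whose labels have the form $\eta_j-g'\eta_i$ with $g'\in O$.}
Let $V$ be a small compact neighborhood of $e$, and let $\kappa$ be a smooth probability density on $V$ with $\kappa(e)>0$. Let $\omega_n$ be the state given by the vector $x\Omega$, and put $\bar\omega_n:=\int\kappa(h)\,\omega_n\circ\alpha_h^{-1}\,dh$. Choose finitely many $h_l\in V$ and weights $c_l\ge0$ of sum one such that the family $(c_l^{1/2}U_{h_l}x_i\Omega')_{i,l}$ defines a functional at distance $o(1)$ from $\bar\omega_n$. Let $\Lambda$ be the vector in the natural cone representing this functional, and put
\[
\Theta_{il}:=c_l^{1/2}JU_{h_l}x_i\Omega',\qquad\theta_{il}:=-h_l\eta_i .
\]
Then $\Theta$ and $\Lambda=J\Lambda$ define the same functional on $\aM'$, and $q\Theta=\Theta$. So there is a contractive column $W$ over $q\aM$ with $W\Lambda=\Theta$. By Kaplansky's theorem we may take $W$ over $q\aB^\infty$, at the cost of an error $o(1)$ in this equation.

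As $x$ is a wave, $\|(P_Y-i\theta(Y))\Theta\|=o(\sigma)$, where $\theta$ acts diagonally. The states $\bar\omega_n$ are equicontinuous under $G$, so the Powers--St\o rmer inequality gives $\|U_{h_n}\Lambda-\Lambda\|\to0$ whenever $h_n\to e$. Choose $r=r_n\to0$ such that $r\sigma\to\infty$ sufficiently slowly, and put
\[
w:=\int\varphi(Z)^2e^{-ir\theta(Z)}\alpha_{\exp rZ}(W)\,dZ .
\]
Then $\|w\|\le1$ and $\|w\Lambda-\Theta\|\to0$, so that $\bar\omega_n(w^*w)\to1$. With the labels $\theta_{il}$, formula~\eqref{eq:out} gives $\|\nabla_Yw\|\lesssim r^{-1}+r\sigma=o(\sigma)$.

The sequence $\int\kappa(h)\alpha_h^{-1}(w^*w)\,dh$ defines a positive element $a\in\aB_\fu$. The limit states $\omega$ and $\bar\omega$ on $\aB_\fu$ satisfy $\omega(a)=1$, and hence $\bar\omega(a)>0$. The state $\bar\omega$ is normal on the weak closure $\aN$ of $\aB_\fu$ in $\int^\oplus\pi_\omega\circ\alpha_h\,dh$. By Lemma~\ref{lem:ext} and immobility, $G$ acts trivially on the center of $\aN_c$, hence on that of $\aN$. The central support of $\bar\omega$ is thus invariant. It does not annihilate $a$, and so it does not annihilate $\alpha_g(a)$. Therefore $\bar\omega(b^*\alpha_g(a)b)>0$ for some $b$ represented by a bounded sequence in $\aB^\infty$. Writing out the two integrals, we find $h,h'\in V$, depending on $n$, such that
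\[
w':=\alpha_{h'}^{-1}\big(\alpha_{gh^{-1}}(w)\,b\big)
\]
has $\|w'x\Omega\|$ bounded away from zero along a subsequence. With the labels $h'^{-1}gh^{-1}\theta_{il}$ we have $\|\nabla_Yw'\|=o(\sigma)$. For small $V$, the normalization of $w'x$ is the required wave.

\emph{Step 3: Conclusion.}
Let $z$ be a wave with entries in $q\aB q$ and labels $\eta_i$. On the support of $f_n$ we have $\eta_i(\Ad(g^{-1})X)=\eta_i(X)+o(\sigma)$. The ground state condition for the elements $\alpha_g(z_i)$ and the Cauchy--Schwarz inequality give
\[
0\le\im\int f_n(g)\,\psi\big(\alpha_g\big(z^*(\Ad(g^{-1})X)(z)\big)\big)\,dg\le\max_i\eta_i(X)+o(\sigma).
\]
Let $\xi\in\fk^*$ extend a limit point of the unit vectors $\eta_\fn/\sigma$ from Step~1. Applying Step~2 once and twice, with arbitrarily small neighborhoods, we obtain
\[
((1-g)\xi)(X)\ge0,\qquad((1-h)(1-g)\xi)(X)\ge0\qquad\text{for all }g,h\in G .
\]
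Both expressions vanish at $g=e$, so their derivatives in $g$ vanish there. This says that $\xi$ annihilates $[\fg,X]$ and $[\fg,\fn]$. Hence it annihilates $[\fg,\fk]=\fn$, a contradiction.
\end{proof}

\section{The case of a simple algebra}\label{sec:simple}

We now come to the main result. Recall that the bounded derivations of a simple unital C$^*$-algebra are exactly the inner ones, by a theorem of Sakai~\cite{Sak}.

\begin{Theorem}\label{thm:simple}
Let a Lie group $G$ act on a simple unital C$^*$-algebra $\aA$ such that no nonzero $X\in\fg$ acts as an inner derivation. Then every $^*$-derivation $\aA^\infty\to\aA^\infty$ is a pregenerator.
\end{Theorem}

We first determine the structure of derivations in the immobile case.

\begin{Lemma}\label{lem:structure}
Suppose in addition that $\aA$ is immobile. Then there is a subspace $\fh$ of the center of $\fg$ such that the following estimates hold for each $R$, uniformly for $\delta$ in equicontinuous sets:
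\[
\|\delta^h(x)-\delta(x)\|\lesssim\|x\|\quad(h\in\exp\fh,\ x\in\aA^\infty),\qquad|\delta y|\le C_R|y|_1\quad(y\in\aV_R).
\]
\end{Lemma}
\begin{proof}
Consider the weak closures $\aM$ of extensions of $\aA$ in nonzero covariant representations. Let $\fh(\aM)$ be the set of central $X\in\fg$ for which $\alpha_{\exp tX}$ is implemented by a strongly continuous group of $G$-invariant unitaries in $\aM$. Any two such groups commute, so $\fh(\aM)$ is a subspace. Choose $\aM$ such that $\fh:=\fh(\aM)$ has maximal dimension, and let $u$ be an implementing representation of $\fh$ by invariant unitaries. For the points $\nu$ of the unit lattice in $\fh^*$, let $p_\nu$ be the spectral projections of $u$ for the half-open unit cubes at $\nu$. Let $q_\nu$ be those for the balls of radius $R+2d$ around $\nu$. Then $q:=(q_\nu)_\nu$ is an invariant projection in the extension $\aB:=\ell^\infty(\aM_c)_c$. On $q\aB q$ the action of $Y\in\fh$ is implemented by the norm continuous group of invariant unitaries $(e^{-it\nu(Y)}u_{tY}q_\nu)_\nu$.

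Suppose that $q\aB q$ has a ground state $\psi$ for some $X\notin\fh$. By Lemma~\ref{lem:central} and the hypothesis, $X$ is central. Let $\aN$ be the weak closure of $\aB$ in $\int^\oplus\pi_\psi\circ\alpha_g\,dg$; there $q$ has central support $1$. Since $X$ is central, the positive Hamiltonian of $\psi$, acting in each fiber, implements $\alpha_{\exp tX}$ on $q\aN q$. By the Borchers--Arveson theorem \cite[Theorem~3.2.46]{BR}, this flow is implemented by a unitary group $v_t$ in $q\aN q$ whose spectral projections are determined by the spectral subspaces of the flow. As $G$ commutes with the flow, $v_t$ is $G$-invariant. The formula $x\xi\mapsto\alpha_{\exp tX}(x)v_t\xi$, for $x\in\aN$ and $\xi=q\xi$, extends $v_t$ to an implementing group of invariant unitaries in $\aN$. The groups implementing $\fh$ extend in the same way. Thus $\fh(\aN)\supseteq\fh+\R X$, contradicting maximality. Consequently Theorem~\ref{thm:order} applies to $q\aB q$.

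The commutative von Neumann algebra $\mathcal Z$ generated by $u$ consists of invariant elements, so $\tilde\delta$ maps its unit ball to a bounded subset of $\aM_c^\infty$. Let $k\in\aM_c^\infty$ be the weak average of $\tilde\delta(w)w^*$ for an invariant mean on the unitary group of $\mathcal Z$. Then $\partial:=\tilde\delta-[k,\cdot\,]$ is a $^*$-derivation that vanishes on $\mathcal Z$, and so it commutes with $\exp\fh$. This gives the first estimate, with constant $4\|k\|$.

Let $y\in\aV_R$. Then $yp_\nu=q_\nu yp_\nu$, so $(yp_\nu)_\nu$ lies in $q\aB q$. The positive element $\langle\partial y,\partial y\rangle$ lies in $\aV_{2R}(\aM_c)$, so it is a band matrix with respect to the $p_\nu$. Its diagonal entries are $\langle\partial(yp_\nu),\partial(yp_\nu)\rangle$. Theorem~\ref{thm:order} therefore gives
\[
|\partial y|\le C_R\sup\nolimits_\nu|\partial(yp_\nu)|\le C_R'\sup\nolimits_\nu|yp_\nu|_1\le C_R'|y|_1 .
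\]
Since $|[k,y]|\lesssim|y|$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We prove the following for every regular path $(\delta_t)$ on an interval, by induction on $\dim G$:
\begin{enumerate}\itemsep=0pt
\item[(a)] Each $\delta_t$ is conservative.
\item[(b)] Let $(\phi_t)$ be a locally bounded path in $\aA^*$ with $\frac d{dt}\phi_t(x)=\phi_t(\delta_tx)$ for all $x\in\aA^\infty$. If $\phi_{t_0}=0$, then $\phi_t=0$ for all $t$.
\item[(c)] For every path as in (b), vanishing or not, the norm $\|\phi_t\|$ is constant.
\end{enumerate}
Statement (c) contains (b), and it is local in $t$. Statements (a) and (c) imply the theorem. Indeed, if $\phi$ annihilates the range of $1\mp\delta$, then $\phi_t:=e^{\pm t}\phi$ is a path as above for the constant path $\delta$, and (c) forces $\phi=0$.

Suppose that $\aA$ is not immobile, and take $L$, $g(t)$, and $\delta'_t$ from Lemma~\ref{lem:move}. The identity component of $L$ satisfies the hypothesis of the theorem. By induction $\delta'_{t_0}$ is conservative, hence so is $\delta_{t_0}$. The functionals $\phi_t\circ\alpha_{g(t)}^{-1}$ solve the equation for $\delta'_t$ on $\aA^\infty$, and by density on $\aA_L^\infty$. By induction their norm is constant near $t_0$.

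Now suppose that $\aA$ is immobile, which includes the case $\dim G=0$. Take $\fh$ from Lemma~\ref{lem:structure}. Let $\delta_t^{(n)}$ be the average of $\delta_t^{\exp Y}$ over the ball of radius $n$ in $\fh$. Since $\fh$ is central, these paths are regular uniformly in $n$. Acting entrywise, they define a regular path $\delta_t^0$ on $\aA_\fu^\infty$ that commutes with $\exp\fh$. The elements of $\aV_R(\aA_\fu)$ lift to bounded sequences in $\aV_{R+1}(\aA)$. So Lemma~\ref{lem:structure} shows that $\delta^0_t$ satisfies the hypothesis of Lemma~\ref{lem:flow}. It also shows that $\beta_t:=\tilde\delta_t-\delta_t^0$ extends to a norm continuous path of bounded $^*$-derivations of $\aA_\fu$. Lemma~\ref{lem:flow} for a constant path shows that each $\delta_t^0$ is the restriction of a generator. Hence $\tilde\delta_t=\delta_t^0+\beta_t$ is conservative, which gives~(a).

Fix $t$, and let $\gamma_s$ be the automorphisms given by Lemma~\ref{lem:flow} for the path $-\delta_s^0$, with $\gamma_t=\mathrm{id}$. Define $\tilde\phi_s$ on $\aA_\fu$ by $\tilde\phi_s((x_n)):=\lim_\fu\phi_s(x_n)$, so that $\|\tilde\phi_s\|=\|\phi_s\|$. These functionals solve the equation for $\tilde\delta_s$, because the functions $s\mapsto\phi_s(\delta_sx_n)$ are uniformly Lipschitz for a bounded sequence in $\aA^\infty$. Thus $\psi_s:=\tilde\phi_s\circ\gamma_s$ satisfies
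\[
\tfrac d{ds}\psi_s(x)=\psi_s\big(\gamma_s^{-1}\beta_s\gamma_s(x)\big),
\]
first for $x\in\aV(\aA_\fu)$ and then for all $x\in\aA_\fu$. The bounded $^*$-derivations $\gamma_s^{-1}\beta_s\gamma_s$ depend strongly continuously on $s$. So the Dyson series gives $^*$-automorphisms $\tau_s$ with $\dot\tau_s=-\gamma_s^{-1}\beta_s\gamma_s\tau_s$. Then $\psi_s\circ\tau_s$ is constant in $s$, which proves~(c).
\end{proof}

\begin{Corollary}\label{cor:reductive}
Let a Lie group with reductive Lie algebra act on a simple unital C$^*$-algebra $\aA$. Then every $^*$-derivation of $\aA^\infty$ is a pregenerator.
\end{Corollary}
\begin{proof}
The elements of $\fg$ that act boundedly form an ideal, which has a complementary ideal $\fg'$. The connected subgroup with Lie algebra $\fg'$ has the same smooth elements as $G$, and Theorem~\ref{thm:simple} applies to it.
\end{proof}

\begin{Example}
The hypothesis of Theorem~\ref{thm:simple} holds whenever $\alpha_g$ is outer for all $g\ne e$ near~$e$. For nilpotent $G$ it has to be checked only on the center of $\fg$, which meets every nonzero ideal. Hence the theorem applies to all simple quantum Heisenberg manifolds~\cite{Rie}.
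\end{Example}

\begin{Remark}\label{rem:sharp}
The restriction to $\aV_R$ in Lemma~\ref{lem:structure} reflects a genuine phenomenon. Let the circle act on $\bigotimes_{j\ge0}M_2$ by $\bigotimes\Ad\operatorname{diag}(1,z^{3^j})$. On the spectral subspace of $n=\sum\eps_j3^j$, $\eps_j\in\{0,\pm1\}$, the generator of the flow $\bigotimes\Ad\operatorname{diag}(1,e^{it9^j})$ is multiplication by $i\sum\eps_j9^j$. It is thus a derivation of the smooth subalgebra, and it has order two.
\end{Remark}

\section{Integrating the Atiyah sequence}\label{sec:Atiyah}

We recall the setting of~\cite[Sections~3 and~7]{SW22}. Let a compact group $K$ act freely on a unital C$^*$-algebra $\aP$ with fixed point algebra $\aA$. For each irreducible representation $\sigma$ of $K$ fix an equivariant isometric matrix $s(\sigma)$ over $\aP$, and put $p_\sigma:=s(\sigma)s(\sigma)^*$. Then $y\mapsto\Tr(ys(\sigma))$ identifies the matrices $y=yp_\sigma$ over $\aA$, of the appropriate size, with the isotypic component $\aP(\sigma)$. We assume that $\aA$ is a system for a Lie group $G$, which need not act on $\aP$, and that the factor system of the $s(\sigma)$ is defined over $\aA^\infty$. Then the elements $\Tr(ys(\sigma))$ with smooth $y$ span a dense $^*$-subalgebra $\aP_0$ with fixed point algebra $\aA^\infty$. The \emph{Atiyah sequence} is
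\[
0\longrightarrow\gau(\aP_0)\longrightarrow\der_K(\aP_0)\longrightarrow\der(\aA^\infty),
\]
where $\der_K(\aP_0)$ consists of the $K$-equivariant $^*$-derivations and the last map is restriction. A \emph{connection} is a linear section of this map over its image. Let $\operatorname{Aut}_K(\aP)$ be the group of $K$-equivariant $^*$-automorphisms.

\begin{Theorem}\label{thm:Atiyah}
Suppose that $\aA$ is as in Theorem~\ref{thm:free}, Theorem~\ref{thm:simple}, or Corollary~\ref{cor:reductive}.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Every $\hat\delta\in\der_K(\aP_0)$ is the pregenerator of a one-parameter subgroup of $\operatorname{Aut}_K(\aP)$, which lifts the flow of its restriction $\delta$ to $\aA^\infty$.
\item[$(b)$] Let $\aA$ be locally free. Let $(\hat\delta_t)$ be a path in $\der_K(\aP_0)$ whose restriction $(\delta_t)$ is regular, and for which each $H_t(\sigma):=\hat\delta_t(s(\sigma))s(\sigma)^*$ is continuous in $t$ as a matrix over $\aA^\infty$. Then $(\hat\delta_t)$ integrates to elements of $\operatorname{Aut}_K(\aP)$ that preserve $\aP_0$. In particular, every connection has parallel transport along each Lipschitz path in a finite-dimensional space of liftable derivations.
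\end{enumerate}
\end{Theorem}
\begin{proof}
Once the flow on the base exists, the argument is close to that of \cite[Lemma~6.3]{SW22}. We fix $\sigma$ and drop it from the notation. The matrix $H:=\hat\delta(s)s^*=Hp$ has entries in $\aA^\infty$, and $\hat\delta$ acts on $y=yp$ by $y\mapsto\delta(y)p+yH$.

(a) The operator $y\mapsto\delta(yp)p+\delta(y(1-p))(1-p)$ is a bounded perturbation of the pregenerator $\delta$, and it commutes with right multiplication by $p$. Hence the closure of $\hat\delta$ generates a strongly continuous group on each $\aP(\sigma)$. The Leibniz rule passes to these closures, because a product of two isotypic components lies in a finite sum of components. We thus obtain equivariant $^*$-automorphisms of the algebraic sum of the $\aP(\sigma)$. They are isometric by~\eqref{eq:radius}, applied to the conditional expectation onto $\aA$, and so they extend to a flow on $\aP$. The algebra $\aP_0$ is a core for it, since $(1\pm\hat\delta)\aP_0$ is dense in each component.

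(b) Let $\gamma_t:=\gamma_{t,0}$ be given by Theorem~\ref{thm:free}, and put $c_t:=H_t-\delta_t(p)$. The linear equation $\dot m_t=m_t\gamma_t^{-1}(c_t)$, $m_0=1$, has a solution over $\aA^\infty$. Then $y(t):=\gamma_t(ym_t)$ is the unique solution of $\dot y=\delta_t(y)+yc_t$ with initial value $y$. The matrix $x:=y(t)(1-p)$ satisfies $\dot x=\delta_t(x)+x\delta_t(p)p$, so it vanishes if it does initially. Hence $\Tr(y(t)s)$ solves the evolution equation of $\hat\delta_t$. By uniqueness the resulting maps are equivariant $^*$-automorphisms of $\aP_0$, and they are isometric as in~(a).
\end{proof}

By Example~\ref{ex:free}, both parts apply to every noncommutative principal bundle with smooth factor system over a quantum torus, in any dimension and for any deformation parameter.

\end{document}
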